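\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{exa}[Theorem]{Example}
\newcommand{\sA}{\mathscr A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cc}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\inn}[1]{\langle #1\rangle}

\title{On the Lip-Norms of Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rieffel asked in 1999 which Lip-norms on a unital $C^*$-algebra arise from Dirac operators. We prove that a lower semicontinuous Lip-norm arises in this way if and only if it extends to a matrix seminorm satisfying the Leibniz inequality. An equivalent condition, which involves only the Lip-norm itself, is a resolvent inequality whose first case is the strong Leibniz inequality. Every such Lip-norm is exactly the commutator seminorm of a spectral triple with compact resolvent, and the $K$-homology class of this triple can be prescribed. The metric is carried by a spectrally decomposable summand, in the sense of Kaad, and the class is carried by a Baaj--Julg lift with small commutators.

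\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 58B34; 46L07; 46L87; 19K33
\end{abstract}

\section{Introduction}

The metric side of noncommutative geometry begins with the observation of Connes that a spectral triple $(H,\pi,D)$ over a unital $C^*$-algebra $A$ determines a distance on the state space \cite{Con}. This distance depends only on the seminorm $L_D(a)=\|[D,\pi(a)]\|$. Rieffel took the seminorm as the primary object and called it a Lip-norm when the distance induces the weak-$*$ topology \cite{Rie98,Rie99}. Many Lip-norms are defined without any operator in sight, and it is natural to ask how much more general they are.

Rieffel raised this in \cite[Question~11.1]{Rie99}, where he asks for a characterization of the Lip-norms that come from Dirac operators and mentions the related problem for families of seminorms on all the matrix algebras. He later showed that every Lip-norm on an order unit space comes from a selfadjoint operator, but the representation he uses is not multiplicative. The question for $*$-representations of $C^*$-algebras is restated as \cite[Problem~4.2]{Rie04}, without the requirement of compact resolvent. For the Lipschitz seminorm of a compact metric space, Christensen and Ivan found a spectral triple that recovers the metric exactly \cite{ChIv}. In the noncommutative setting several necessary conditions are known. The seminorm $L_D$ is lower semicontinuous, it is strongly Leibniz \cite{Rie10}, and it is the first level of a matrix seminorm which satisfies the Leibniz inequality \cite{Rie99,Wu,Rie16}. To our knowledge, no condition has been shown to be both necessary and sufficient; compare the discussion in \cite[Section~2]{Rie10}.

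In this paper we answer Rieffel's question. A lower semicontinuous Lip-norm $L$ is a commutator seminorm if and only if it is the first level of a matrix seminorm with
\[
L(ab)\le L(a)\|b\|+\|a\|L(b)\qquad\text{for all matrices } a,b .
\]
This happens if and only if
\begin{equation}\label{eq:res}
L(w^*h^{-1}v)\le\|w^*h^{-1}\|\,\|h^{-1}v\|\,\max_k L(a_k)
\end{equation}
whenever $h=\Lambda+\operatorname{diag}(a_1,\dots,a_n)$ is invertible, $\Lambda$ is a scalar matrix and $v,w\in\cc^n$. Under these conditions \emph{every} class in the even or odd $K$-homology of $A$ is represented by a spectral triple with $L_D=L$, including equality of the domains. This is Theorem~\ref{t:main}. We also solve the matricial problem: the families $L_D$ with dense domain are precisely the closed Leibniz matrix seminorms (Corollary~\ref{c:matrix}). The case $n=1$ of \eqref{eq:res} is the strong Leibniz inequality, and Example~\ref{e:non} shows that a strongly Leibniz Lip-norm need not even be equivalent to a commutator seminorm.

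Our way of controlling the resolvent and the $K$-homology class comes from Kaad's work on unbounded $KK$-theory \cite{Kaa20}, which has since been developed in \cite{DuMe,DGM}. Kaad compares an unbounded cycle with a Baaj--Julg lift \cite{BaJu} of its phase, and he discards spectrally decomposable cycles because a positive operator has trivial phase. We use the fact that these discarded cycles can still carry metric information. In fact they carry all of it: every commutator Lip-norm is realized by a positive operator with compact resolvent. A Baaj--Julg lift, on the other hand, can be chosen with commutators too small to affect the metric. The direct sum of the two has the prescribed seminorm and the prescribed class.

It remains to produce commutators from an abstract seminorm, and this takes two steps. We first show that every Leibniz matrix seminorm is the norm of a derivation (Theorem~\ref{t:der}). This is a differential counterpart of the Blecher--Ruan--Sinclair theorem \cite{BRS}, and an operator norm analogue of the derivations which Cipriani and Sauvageot attach to Dirichlet forms \cite{CiSa}. The proof combines the maximal dilations of Dritschel and McCullough \cite{DrMc} with a Riccati flow along which the seminorm decreases. The derivation obtained need not be closable. We therefore prove a bipolar theorem, in the spirit of \cite{EfWi}, which replaces it by commutators with bounded operators (Theorem~\ref{t:bip}). Here we borrow Agler's lurking isometry technique and the resolvent realizations to which it leads, see \cite{AMY}. The regularization at the end of that proof is modelled on the effective spectral gap argument in quantum query complexity \cite{LMRSS}.

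We make no claim about the summability of our spectral triples. Moreover, when a compact resolvent is required and \emph{all} matrix levels of the seminorm are prescribed, we need a compactness assumption that is uniform in the size of the matrices. We do not know whether it can be weakened to the Lip-norm condition on the first level.

\subsection{Standing assumptions}
The letter $A$ denotes a non-zero unital $C^*$-algebra and $\sA\subseteq A$ denotes a norm-dense unital $*$-subalgebra. Representations are unital, inner products are linear in the second variable, and ``ucp'' means unital completely positive. We write $M_{n,m}$ and $M_n$ for the spaces of scalar matrices and regard their elements as matrices over $A$. Linear maps are applied to matrices entry by entry, and an operator on $H$ acts diagonally on $H^n$. For a square matrix $a$ we put $\widehat a=\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$.

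\section{Lip-norms and spectral triples}

We collect here the definitions and the easy half of the characterization. Our references are \cite{Pau} for operator spaces and \cite{HiRo} for $K$-homology.

\begin{dfn}\label{d:lip}
A \emph{closed Lip-norm} on $A$ is a lower semicontinuous seminorm $L\colon A\to[0,\infty]$ such that
\begin{enumerate}
\item[1)] $L(1)=0$, $L(a^*)=L(a)$, and $\Dom(L)=\{a\mid L(a)<\infty\}$ is dense;
\item[2)] the image of $\{a\mid L(a)\le1\}$ in $A/\cc$ is totally bounded.
\end{enumerate}
\end{dfn}

By \cite[Theorem~1.8]{Rie98}, condition 2) says that the associated distance metrizes the weak-$*$ topology on the state space. Together with 1), it forces $A$ to be separable. Lip-norms that are not closed are treated in Corollary~\ref{c:dense}.

\begin{dfn}\label{d:leib}
A \emph{Leibniz matrix seminorm} on $\sA$ is a family of finite seminorms on the spaces $M_n(\sA)$, all denoted by $L$, such that
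\begin{enumerate}
\item[1)] $L(a\oplus b)=\max\{L(a),L(b)\}$, and $L(\alpha a\beta)\le\|\alpha\|L(a)\|\beta\|$ for scalar matrices $\alpha,\beta$ of compatible sizes;
\item[2)] $L(1)=0$ and $L(a^*)=L(a)$;
\item[3)] $L(ab)\le L(a)\|b\|+\|a\|L(b)$ for all $a,b\in M_n(\sA)$ and all $n$.
\end{enumerate}
We give $L$ the value $\infty$ on $M_n(A)\setminus M_n(\sA)$, and we call $L$ \emph{closed} if it is then lower semicontinuous on every $M_n(A)$.
\end{dfn}

Adding zero rows and columns extends $L$, with the same three properties, to rectangular matrices. The axioms imply that $L$ vanishes on scalar matrices, that $L(\widehat a)=L(a)$, and that
\begin{equation}\label{eq:entries}
\max_{i,j}L(a_{ij})\le L(a)\le\sum_{i,j}L(a_{ij}).
\end{equation}

\begin{dfn}
A \emph{pair} $(\pi,D)$ consists of a representation $\pi$ of $A$ on a Hilbert space $H$ and a selfadjoint operator $D$ on $H$. It is \emph{bounded} if $D$ is bounded. For $a\in M_n(A)$ we put $L_D(a)=\|[D,\pi(a)]\|$ if $\pi(a)$ preserves $\Dom(D)^n$ and the commutator is bounded, and $L_D(a)=\infty$ otherwise.

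A pair is a \emph{spectral triple} if $H$ is separable, $\pi$ is faithful, $D$ has compact resolvent and $L_D$ is finite on a dense subspace of $A$. In the even case we also require a grading for which $\pi(A)$ is even and $D$ is odd.
\end{dfn}

By \cite{BaJu}, the operator $D(1+D^2)^{-1/2}$ of an even or odd spectral triple defines a class in $K^0(A)$ or $K^1(A)$, respectively. The next lemma is well known.

\begin{lem}\label{l:easy}
For every pair $(\pi,D)$, the family $L_D$ is a supremum of families $L_T$ coming from bounded pairs. It is lower semicontinuous and satisfies the conditions of Definition~\ref{d:leib} where it is finite. For a direct sum of pairs we have $L_{\oplus D_j}=\sup_jL_{D_j}$.
\end{lem}

\begin{proof}
Let $x=\pi(a)$. We claim that
\[
L_D(a)=\sup_{t\ne0}\,|t|^{-1}\big\|[e^{itD},x]\big\| .
\]
For $\xi,\eta$ in the domain of $D$, consider the function $t\mapsto\inn{e^{-itD}\eta,xe^{-itD}\xi}$. Its derivative is bounded by $L_D(a)\|\xi\|\|\eta\|$ when $L_D(a)$ is finite, which gives one inequality. If the supremum is a finite number $C$, then the derivative at zero gives $|\inn{D\eta,x\xi}-\inn{\eta,xD\xi}|\le C\|\xi\|\|\eta\|$. Hence $x\xi$ lies in the domain of $D^*=D$ and $L_D(a)\le C$.

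The required bounded pairs are $(\pi\oplus\pi,\widehat{S_t})$ with $S_t=e^{itD}/t$. The remaining assertions follow from the displayed formula.
\end{proof}

\begin{lem}\label{l:bddres}
Let $(\pi,T)$ be a bounded pair, let $h\in M_n(A)$ be invertible and let $v\in M_{n,m}$. If $h=h^*$, then $L_T(v^*h^{-1}v)\le\|h^{-1}v\|^2L_T(h)$. The same holds for an arbitrary pair when $L_D(h)<\infty$.
\end{lem}

\begin{proof}
We have $[T,\pi(v^*h^{-1}v)]=-\pi(h^{-1}v)^*[T,\pi(h)]\pi(h^{-1}v)$. The general case follows from Lemma~\ref{l:easy}.
\end{proof}

\section{Leibniz matrix seminorms and derivations}

Throughout this section $L$ is a Leibniz matrix seminorm on $\sA$. No continuity or compactness is assumed. Our aim is to prove that the Leibniz inequality comes from a Leibniz identity. We begin by finding directions in which $L$ does not increase.

\begin{lem}\label{l:inf}
Let $x=x^*\in M_n(\sA)$ and let $\gamma,\mu\in M_n$ with $\gamma=\gamma^*$. If $\gamma x+x\gamma+\mu+\mu^*\le0$, then
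\[
L\big(x+s(x\gamma x+\mu^*x+x\mu)\big)\le L(x)+O(s^2)\qquad\text{as } s\downarrow0 .
\]
\end{lem}

\begin{proof}
After multiplying $\gamma$ and $\mu$ by a positive constant, we may assume that $\|\gamma\|\le1$. For $\ep>0$ put
\[
J=\begin{pmatrix}\gamma&(1-\gamma^2)^{1/2}\\(1-\gamma^2)^{1/2}&-\gamma\end{pmatrix},\qquad
e=\begin{pmatrix}1\\0\end{pmatrix},\qquad z=Je(1+\ep\mu)+\ep\,ex .
\]
The matrix $J$ is a selfadjoint unitary with $e^*Je=\gamma$. Thus
\[
z^*z=1+\ep(\gamma x+x\gamma+\mu+\mu^*)+O(\ep^2),
\]
so that $\|z\|\le1+O(\ep^2)$. Moreover $L(z)\le\ep L(x)$, and $z^*Jz$ differs by a scalar matrix from
\[
2\ep x+\ep^2(x\gamma x+\mu^*x+x\mu).
\]
The Leibniz inequality gives $L(z^*Jz)\le2\|z\|L(z)\le2\ep L(x)(1+O(\ep^2))$. Divide by $2\ep$ and put $s=\ep/2$.
\end{proof}

\begin{lem}\label{l:flow}
Let $x=x^*\in M_n(\sA)$, and let $\gamma,\lambda,\alpha_0\in M_n$ be selfadjoint, with $\gamma x\gamma=0$ and with $\alpha_0$ positive and invertible. Put $\alpha_t=\alpha_0+t\lambda$ and suppose that
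\[
x\gamma\alpha_t+\alpha_t\gamma x\le\lambda\qquad\text{for all } t\in[0,t_0].
\]
Then $\alpha_t$ is positive and invertible, and $L\big(\alpha_t^{-1/2}(x+t\,x\gamma x)\alpha_t^{-1/2}\big)$ is non-increasing on $[0,t_0]$.
\end{lem}

\begin{proof}
The matrix $N=\gamma x$ satisfies $N^2=0$. Therefore
\[
\frac{d}{dt}\,(1-tN)^*\alpha_t(1-tN)=(1-tN)^*(\lambda-N^*\alpha_t-\alpha_tN)(1-tN)\ge0 .
\]
Since $1-tN$ is invertible, this proves the first assertion.

Put $x_t=x+t\,x\gamma x$, $r=\alpha_t^{-1/2}$ and $y_t=rx_tr$. We have $\gamma x_t=\gamma x$ and $\dot x_t=x_t\gamma x_t$. With $\gamma'=r^{-1}\gamma r^{-1}$ and $\mu=r^{-1}\dot r$, this gives
\[
\dot y_t=y_t\gamma'y_t+\mu^*y_t+y_t\mu .
\]
Differentiating $\alpha_t=r^{-2}$ shows that $\mu+\mu^*=-r\lambda r$, and hence
\[
\gamma'y_t+y_t\gamma'+\mu+\mu^*=r(\alpha_t\gamma x+x\gamma\alpha_t-\lambda)r\le0 .
\]
The path $y_t$ is smooth and lies in a finite dimensional subspace of $M_n(\sA)$, on which $L$ is Lipschitz continuous. By Lemma~\ref{l:inf}, the continuous function $t\mapsto L(y_t)$ has non-positive upper right derivative everywhere on $[0,t_0)$. It is therefore non-increasing.
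\end{proof}

We shall use the following variant of Arveson's extension theorem twice.

\begin{lem}\label{l:ext}
Let $S$ be an operator system in a unital $C^*$-algebra $B$ and let $\varphi\colon S\to\LL(H)$ be ucp. Let $u=u^*\in M_q(B)$, $\eta\in H^q$ and $C\in\mathbb R$. Suppose that $\inn{\eta',\varphi(s)\eta'}\ge C$ whenever $q'\ge q$, the vector $\eta'\in H^{q'}$ begins with $\eta$, and $s\in M_{q'}(S)$ satisfies $s\ge u\oplus0$. Then $\varphi$ has a ucp extension $\theta\colon B\to\LL(H)$ with $\inn{\eta,\theta(u)\eta}\ge C$.
\end{lem}

\begin{proof}
Let $H_1\subseteq H$ be a finite dimensional subspace containing the entries of $\eta$. Extend $\eta$ to a vector $\eta'\in H^{q'}$ whose entries span $H_1$. The formula
\[
p(y)=\inf\{\inn{\eta',\varphi(s)\eta'}\mid s\in M_{q'}(S),\ s\ge y\}
\]
defines a finite sublinear functional on the selfadjoint part of $M_{q'}(B)$. By the Hahn--Banach theorem there is a linear functional $f\le p$ with $f(u\oplus0)=p(u\oplus0)\ge C$. It is positive, and it agrees with $\inn{\eta',\varphi(\cdot)\eta'}$ on $M_{q'}(S)$.

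The map $\theta_0\colon B\to M_{q'}$ given by $\theta_0(b)_{ij}=f(e_{ij}\otimes b)$ is completely positive by \cite[Theorem~6.1]{Pau}. Define the surjection $Z\colon\cc^{q'}\to H_1$ by $Ze_i=\eta'_i$. Then $\theta_0(s)=Z^*\varphi(s)Z$ for $s\in S$, and in particular $\theta_0(1)=Z^*Z$. It follows that $\theta_0=Z^*\theta_1(\cdot)Z$ for a ucp map $\theta_1\colon B\to\LL(H_1)$. This map extends the compression of $\varphi$ to $H_1$ and satisfies $\inn{\eta,\theta_1(u)\eta}=f(u\oplus0)\ge C$. Let $\theta$ be a cluster point of the maps $\theta_1$ in the point-weak operator topology, as $H_1$ increases.
\end{proof}

We now choose a representation of $L$. By Ruan's theorem \cite{Rua}, condition 1) of Definition~\ref{d:leib} provides a linear map $\Psi_0\colon\sA\to\LL(H_0)$ with $\|\Psi_0(a)\|=L(a)$ for all matrices $a$. Put
\[
\Psi(a)=\begin{pmatrix}0&\Psi_0(a)\\\Psi_0(a^*)^*&0\end{pmatrix},\qquad S=\cc1+\Psi(\sA)\subseteq\LL(H_0\oplus H_0).
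\]
Then $\Psi(a^*)=\Psi(a)^*$ and $\|\Psi(a)\|=L(a)$ for all matrices. Conjugation by $1\oplus(-1)$ changes the sign of $\Psi$. Hence, if $x=x^*\in M_n(\sA)$ and $\alpha\in M_n$ satisfy $\Psi(x)\le\alpha$, then also $-\Psi(x)\le\alpha$, and so $\alpha\ge0$. For positive invertible $\alpha$ we obtain
\begin{equation}\label{eq:order}
\Psi(x)\le\alpha\quad\Longleftrightarrow\quad L(\alpha^{-1/2}x\alpha^{-1/2})\le1 .
\end{equation}

The theorem of Dritschel and McCullough \cite{DrMc} states that every ucp map on an operator system $S$ dilates to a ucp map $\varphi\colon S\to\LL(H)$ all of whose ucp extensions to $C^*(S)$ are multiplicative; see also \cite[Section~2]{Arv08}. We fix such a dilation $\varphi$ of the inclusion $S\subseteq\LL(H_0\oplus H_0)$ and put $\Phi=\varphi\circ\Psi$. A dilation of the inclusion is completely isometric. Thus $\Phi(a^*)=\Phi(a)^*$ and $\|\Phi(a)\|=L(a)$ for all matrices $a$.

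\begin{prop}\label{p:rho}
There is a ucp map $\rho\colon A\to\LL(H)$ such that
\begin{equation}\label{eq:quasi}
\Phi(ab)=\Phi(a)\rho(b)+\rho(a)\Phi(b)\qquad\text{for all } a,b\in\sA .
\end{equation}
\end{prop}

\begin{proof}
Let $b\in M_{p,q}(\sA)$, $\gamma=\gamma^*\in M_p$ and $\eta\in H^q$, and put
\[
u=\begin{pmatrix}0&\gamma b\\b^*\gamma&0\end{pmatrix},\qquad\xi=\begin{pmatrix}\Phi(b)\eta\\\eta\end{pmatrix}.
\]
We first show that
\begin{equation}\label{eq:key}
\inn{\eta,\Phi(b^*\gamma b)\eta}\le\inn{\xi,\lambda\xi}\qquad\text{for all }\lambda\in M_{p+q}\text{ with }\lambda\ge u .
\end{equation}
By continuity in $\lambda$, we may assume that $\lambda\ge u+\kappa$ for some $\kappa>0$. Fix $t_0>0$ with $2t_0\|\lambda\|\|\gamma b\|\le\kappa$, and then let $\ep>0$.

Every ucp extension of $\varphi$ sends $\Psi(b)^*\Psi(b)$ to $\Phi(b)^*\Phi(b)$. By Lemma~\ref{l:ext}, there are therefore a vector $\eta'\in H^{q'}$ beginning with $\eta$ and a matrix $s\in M_{q'}(S)$ such that
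\[
s\ge\Psi(b')^*\Psi(b'),\qquad\inn{\eta',\varphi(s)\eta'}<\|\Phi(b)\eta\|^2+\ep .
\]
Here $b'\in M_{p,q'}(\sA)$ is $b$ followed by zero columns. Write $s=\beta-\Psi(c)$ with $\beta\in M_{q'}$ and $c\in M_{q'}(\sA)$ selfadjoint. Then $\beta\ge0$, and after adding a small positive multiple of the identity to $s$ we may assume that $\beta$ is invertible. Consider the following matrices of size $p+q'$:
\[
x=\begin{pmatrix}0&b'\\b'^*&c\end{pmatrix},\qquad\alpha_0=1\oplus\beta,\qquad\gamma'=\gamma\oplus0,\qquad\lambda'=\lambda\oplus0 .
\]
The inequality $s\ge\Psi(b')^*\Psi(b')$ says that $\Psi(x)\le\alpha_0$. We also have $\gamma'x\gamma'=0$ and $x\gamma'x=0\oplus b'^*\gamma b'$.

The matrix $N=\gamma'x$ has $\gamma b$ as its only non-zero block, and it satisfies $\alpha_0N=N$. With $\alpha_t=\alpha_0+t\lambda'$ we get
\[
N^*\alpha_t+\alpha_tN=(u\oplus0)+t(N^*\lambda'+\lambda'N).
\]
The last term is supported in the upper left corner of size $p+q$, and its norm is at most $\kappa$ for $t\in[0,t_0]$. So the right hand side is bounded above by $\lambda'$. Lemma~\ref{l:flow} and \eqref{eq:order} now give
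\[
\Psi(x+t_0\,x\gamma'x)\le\alpha_0+t_0\lambda' .
\]
Apply $\varphi$ and evaluate at the vector $\xi'=(\Phi(b)\eta,\eta')$. The result is
\[
t_0\big(\inn{\eta,\Phi(b^*\gamma b)\eta}-\inn{\xi,\lambda\xi}\big)\le\inn{\xi',(\alpha_0-\Phi(x))\xi'}
=\inn{\eta',\varphi(s)\eta'}-\|\Phi(b)\eta\|^2<\ep .
\]
Since $t_0$ does not depend on $\ep$, this proves \eqref{eq:key}.

Let $\mathcal U$ be the set of ucp maps $A\to\LL(H)$. It is convex, and it is compact in the point-weak operator topology. Each triple $(b,\gamma,\eta)$ defines a continuous affine function on $\mathcal U$ by
\[
f_{b,\gamma,\eta}(\rho)=\inn{\xi,\rho(u)\xi}-\inn{\eta,\Phi(b^*\gamma b)\eta}.
\]
Adding zero columns to $b$ and arbitrary entries to $\eta$ replaces $u$ by $u\oplus0$, extends $\xi$ by these entries, and leaves the left hand side of \eqref{eq:key} unchanged. Thus \eqref{eq:key} verifies the hypothesis of Lemma~\ref{l:ext} for the operator system $\cc\subseteq A$. We conclude that every $f_{b,\gamma,\eta}$ is non-negative somewhere on $\mathcal U$.

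These functions form a real vector space, since we can take direct sums of triples and multiply $\gamma$ by real numbers. If finitely many of them had no common zero, we could separate the origin from their compact convex joint range. This would give a linear combination which is negative on all of $\mathcal U$. By compactness, there is thus a $\rho\in\mathcal U$ at which they all vanish.

Finally, take $b=a_1^*\oplus a_2$, $\gamma=\left(\begin{smallmatrix}0&z\\\bar z&0\end{smallmatrix}\right)$ and $\eta=(\eta_1,\eta_2)$. Then
\[
0=f_{b,\gamma,\eta}(\rho)=2\operatorname{Re}\Big(z\,\big\langle\eta_1,\big(\Phi(a_1)\rho(a_2)+\rho(a_1)\Phi(a_2)-\Phi(a_1a_2)\big)\eta_2\big\rangle\Big)
\]
for all $z\in\cc$ and $\eta_1,\eta_2\in H$. This is \eqref{eq:quasi}.
\end{proof}

\begin{Theorem}\label{t:der}
Let $L$ be a Leibniz matrix seminorm on $\sA$. There are a representation $\pi\colon A\to\LL(K)$ and a linear map $\delta\colon\sA\to\LL(K)$ such that
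\[
\delta(ab)=\delta(a)\pi(b)+\pi(a)\delta(b),\qquad\delta(a^*)=\delta(a)^*,\qquad\|\delta(a)\|=L(a)
\]
for all $a,b\in M_n(\sA)$ and all $n$.
\end{Theorem}

\begin{proof}
Give the algebraic tensor product $\mathscr H=\sA\otimes H$ the semi-inner product
\[
\inn{x\otimes\xi,y\otimes\eta}=\inn{\xi,\rho(x^*y)\eta}.
\]
Its Hausdorff completion $K$ carries the Stinespring representation $\pi$ of $\rho$, and $W\eta=1\otimes\eta$ defines an isometry. For $b\in\sA$ define a linear map on $\mathscr H$ by
\[
\delta(b)(y\otimes\eta)=1\otimes\Phi(by)\eta-b\otimes\Phi(y)\eta .
\]
The derivation identity follows directly from this formula. Since $\Phi(1)=0$, we also have $\delta(b)W=W\Phi(b)$. Expanding $\Phi(x^*by)$ in two ways by \eqref{eq:quasi} gives
\[
\rho(x^*)\Phi(by)-\rho(x^*b)\Phi(y)=\Phi(x^*b)\rho(y)-\Phi(x^*)\rho(by).
\]
This says that $\inn{\zeta,\delta(b)\zeta'}=\inn{\delta(b^*)\zeta,\zeta'}$ for all $\zeta,\zeta'\in\mathscr H$.

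Let $b=b^*\in M_n(\sA)$, and let $\zeta\in\mathscr H^n$ satisfy $\|\zeta\|\le1$. The vector $\delta(b)\zeta$ has the form $W\eta_1+\pi(b)W\eta_2$ with $\eta_1,\eta_2\in H^n$. The operator $\delta(b)$ preserves the set of vectors of this form, and it acts on the column $(\eta_1,\eta_2)$ by the matrix
\[
\begin{pmatrix}\Phi(b)&\Phi(b^2)\\0&-\Phi(b)\end{pmatrix}.
\]
The spectral radius of this matrix is at most $\|\Phi(b)\|=L(b)$. Hence $\limsup_k\|\delta(b)^k\zeta\|^{1/k}\le L(b)$. Since $\delta(b)$ is symmetric, repeated use of the Cauchy--Schwarz inequality gives
\[
\|\delta(b)\zeta\|\le\big\|\delta(b)^{2^j}\zeta\big\|^{2^{-j}}\qquad\text{for all } j .
\]
Thus $\delta(b)$ descends to a bounded operator on $K^n$ of norm at most $L(b)$. Equality holds because $\delta(b)W=W\Phi(b)$. For a general matrix $b$, apply this to $\widehat b$.
\end{proof}

\begin{cor}\label{c:res}
Suppose that the first level of $L$ is lower semicontinuous on $A$. If $h\in M_n(\sA)$ is invertible in $M_n(A)$, then $h^{-1}\in M_n(\sA)$ and
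\[
L(w^*h^{-1}v)\le\|w^*h^{-1}\|\,L(h)\,\|h^{-1}v\|\qquad\text{for all } v,w\in M_{n,m}.
\]
\end{cor}

\begin{proof}
Choose $c>0$ such that $k=1-c\,h^*h$ has norm less than one. Then $h^{-1}=c\sum_{j\ge0}k^jh^*$. Since $L(k^j)\le j\|k\|^{j-1}L(k)$, the seminorm $L$ is bounded on the partial sums. By \eqref{eq:entries} and lower semicontinuity, the entries of $h^{-1}$ lie in $\sA$. The inequality follows from $\delta(h^{-1})=-\pi(h^{-1})\delta(h)\pi(h^{-1})$.
\end{proof}

\section{Resolvents and bounded commutators}

In this section we pass from derivations to commutators. We do so by describing which bounds on commutators follow from a given collection of such bounds. Fix a set $\cC$ of selfadjoint matrices over $A$, possibly of different sizes.

\begin{dfn}\label{d:adm}
A pair $(\pi,D)$ is \emph{admissible} if $L_D(b)\le1$ for all $b\in\cC$. We denote by $L^{\cC}$ the supremum of $L_T$ over all admissible bounded pairs.

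A \emph{$\cC$-resolvent} is a matrix $\lambda+v^*h^{-1}v\in M_m(A)$, where $\lambda=\lambda^*\in M_m$, $v\in M_{n,m}$, and $h\in M_n(A)$ is invertible and satisfies
\[
h=\Lambda+(b_1\oplus\dots\oplus b_k),\qquad\|h^{-1}v\|\le1 .
\]
Here $\Lambda=\Lambda^*\in M_n$, and each $b_j$ belongs to $\cC\cup(-\cC)\cup\{0\}$.
\end{dfn}

By Lemma~\ref{l:easy}, we have $L_D\le L^{\cC}$ for every admissible pair, bounded or not.

Fix $m$, put $X=M_{1,m}(A)$, and identify $M_{n,m}(A)$ with $X^n$ by taking rows. Let $\mathcal V$ be the real span of the tensors $\bar x\otimes x$ in the algebraic tensor product $\overline X\otimes X$. For $y,z\in X^n$ we define
\[
\omega(y,z)=i\sum_{k=1}^n(\bar y_k\otimes z_k-\bar z_k\otimes y_k)\in\mathcal V .
\]

\begin{lem}\label{l:hb}
Let $a=a^*\in M_m(A)$ satisfy $L^{\cC}(a)<1$, and let $t>0$. Then $\omega(1,a)=\omega(y,cy)$ for some $y\in M_{n,m}(A)$ with $\|y\|<1$ and some block diagonal matrix $c$ with blocks in $\cC\cup(-\cC)\cup\{0,it,-it\}$.
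\end{lem}

\begin{proof}
Throughout the proof, $c$ ranges over block diagonal matrices of the stated kind. Since $\omega(x,\pm itx)=\mp2t\,\bar x\otimes x$ for $x\in X$, every element of $\mathcal V$ has the form $\omega(y,cy)$. For $e=e^*\in M_m(A)$ and $\nu\in\mathcal V$ put
\[
p(e,\nu)=\inf\{\max\operatorname{Sp}(e+y^*y)\mid\nu=\omega(y,cy)\}.
\]
This is finite, and stacking the matrices $y$ shows that it is sublinear. By the Hahn--Banach theorem there are real linear functionals $\psi$ and $f$ such that
\[
\psi(e)+f(\nu)\le p(e,\nu),\qquad f(\omega(1,a))=p(0,\omega(1,a)).
\]
We have $\psi(e)\le\max\operatorname{Sp}(e)$, so $\psi$ defines a state on $M_m(A)$. Taking $e=-y^*y$ gives
\begin{equation}\label{eq:dom}
f(\omega(y,cy))\le\psi(y^*y).
\end{equation}

Let $K$ be the Hausdorff completion of $X$ for the form $\inn{x,x'}=\psi(x^*x')$, and let $\pi$ be the representation of $A$ on $K$ by left multiplication. There is a Hermitian form $B$ on $X$ with $f(\bar x\otimes x)=B(x,x)$. By \eqref{eq:dom} with $c=\pm it$, we have $2t|B(x,x)|\le\inn{x,x}$. Hence $B(x,x')=\inn{x,Tx'}$ for a bounded selfadjoint operator $T$ on $K$. For every $b=b^*\in M_n(A)$ and $y\in X^n$ we then have
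\[
f(\omega(y,by))=\inn{y,i[T,\pi(b)]y},\qquad\psi(y^*y)=\inn{y,y}.
\]
So \eqref{eq:dom} with $c=\pm b$ shows that $(\pi,T)$ is admissible. The identity matrix is a unit vector in $K^m$, and therefore $p(0,\omega(1,a))\le L_T(a)<1$. This is the assertion.
\end{proof}

\begin{lem}\label{l:lurk}
Let $Y,Z\in X^k$ satisfy $\omega(Y,Z)=0$, and let $\ep>0$. There are $Y'\in X^k$ with $\|Y'\|\le\ep$ and $\Theta=\Theta^*\in M_{2k}$ such that $\Theta\binom{Y}{Y'}=\binom{Z}{0}$.
\end{lem}

\begin{proof}
For linear functionals $f,g$ on $X$, the hypothesis gives
\[
\inn{f(Y),g(Z)}=\inn{f(Z),g(Y)}
\]
in $\cc^k$. Let $Q$ be the projection onto the orthogonal complement of the subspace of all vectors $f(Y)$. The identity shows that
\[
\Theta_0\,g(Y)=(1-Q)g(Z),\qquad\Theta_0Q=0
\]
defines a selfadjoint matrix $\Theta_0$. Since functionals separate points, $QY=0$ and $\Theta_0Y=(1-Q)Z$. For a sufficiently small $s>0$ we may take
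\[
Y'=sQZ,\qquad\Theta=\begin{pmatrix}\Theta_0&Q/s\\Q/s&0\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{Theorem}\label{t:bip}
A selfadjoint matrix $a\in M_m(A)$ satisfies $L^{\cC}(a)\le1$ if and only if it is a norm limit of $\cC$-resolvents.
\end{Theorem}

\begin{proof}
By Lemma~\ref{l:bddres}, every $\cC$-resolvent, and hence every limit of such, lies in the unit ball of $L^{\cC}$.

For the converse we may assume that $L^{\cC}(a)<1$. Let $t\in(0,1]$, and choose $y$ and $c$ as in Lemma~\ref{l:hb}. Apply Lemma~\ref{l:lurk} to $Y=\binom y1$ and $Z=\binom{cy}{-a}$. We append $Y'$ to $y$, add zero blocks to $c$, and permute the rows. This leaves us with $\|y\|\le1$ and a selfadjoint scalar matrix such that
\[
\begin{pmatrix}\Lambda&-v\\-v^*&-\lambda\end{pmatrix}\begin{pmatrix}y\\1\end{pmatrix}=\begin{pmatrix}cy\\-a\end{pmatrix}.
\]
Let $b$ be obtained from $c$ by replacing the blocks $\pm it$ by zero. Put $h=\Lambda-b$ and $r=(c-b)y$. Then
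\[
a=\lambda+v^*y,\qquad v=hy-r,\qquad\|r\|\le t .
\]

The selfadjoint matrix $h$ need not be invertible, so we double it as in \cite[Proposition~5.2]{Kaa20}. Put
\[
\tilde h=\begin{pmatrix}h&\sqrt t\\\sqrt t&-h\end{pmatrix},\qquad\tilde v=\begin{pmatrix}v\\0\end{pmatrix},\qquad R=(h^2+t)^{-1}.
\]
Then $\tilde h^{-2}=R\oplus R$ and $\tilde v^*\tilde h^{-1}\tilde v=v^*hRv$. Moreover,
\[
\|\tilde h^{-1}\tilde v\|=\|R^{1/2}(hy-r)\|\le1+\sqrt t .
\]
It follows that $g_t=(1+\sqrt t)^{-2}(\lambda+v^*hRv)$ is a $\cC$-resolvent. Finally,
\[
a-(1+\sqrt t)^2g_t=v^*(y-hRv)=(y^*h-r^*)(tRy+hRr).
\]
We have $\|tR\|\le1$, $\|h^2R\|\le1$ and $\|hR\|\le1/(2\sqrt t)$. The norm of the right hand side is therefore at most $\frac12\sqrt t+2t+\frac12t^{3/2}\le3\sqrt t$. Hence $g_t\to a$ as $t\to0$.
\end{proof}

\begin{cor}\label{c:matrix}
Let $L$ be a closed Leibniz matrix seminorm on $\sA$, and let $\cC$ be the set of all selfadjoint matrices $b$ with $L(b)\le1$. Then $L=L^{\cC}$. Moreover, there is a pair $(\pi,D)$ with $\pi$ faithful such that $L_D=L$ on every $M_n(A)$.
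\end{cor}

\begin{proof}
By definition, $L^{\cC}\le L$ on selfadjoint matrices. By Corollary~\ref{c:res}, every $\cC$-resolvent lies in the unit ball of $L$. Since $L$ is closed, Theorem~\ref{t:bip} gives the reverse inequality. Passing from $a$ to $\widehat a$ proves that $L=L^{\cC}$ on all matrices.

For each matrix $a$ and each rational number $r<L(a)$, choose an admissible bounded pair with $L_T(a)>r$. Take the direct sum of these pairs and of a faithful representation with $T=0$, and apply Lemma~\ref{l:easy}.
\end{proof}

\section{Spectral decomposability and compact resolvents}

We now turn $L^{\cC}$ into the seminorm of a spectral triple with a given class. In this section $A$ is separable and $\cC$ satisfies the following condition, which is in the spirit of the uniform finite dimensional approximations in \cite{Kaa23}.

\begin{dfn}\label{d:prec}
The set $\cC$ is \emph{precompact modulo scalars} if for every $\ep>0$ there are $e_1,\dots,e_k\in A$ such that each $b\in\cC$ lies within $\ep$ of a matrix $\lambda+\sum_i\alpha_i\otimes e_i$, where $\lambda$ and the $\alpha_i$ are scalar matrices and $\|\alpha_i\|\le1$.
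\end{dfn}

The next lemma is the construction of Baaj and Julg \cite{BaJu}, compare \cite[Theorem~3.4]{Kaa20}, with estimates that are uniform over $\cC$. The convexity argument is that of \cite{Arv77}.

\begin{lem}\label{l:mod}
Let $\pi$ be a representation of $A$ on $H$, and let $F\in\LL(H)$ commute with $\pi(A)$ modulo compact operators. Let $0=P_0\le P_1\le\cdots$ be finite rank projections converging strongly to $1$. For each $\ep>0$ there is an operator
\[
\Delta=\sum_n\lambda_n(P_n-P_{n-1}),\qquad0\le\lambda_n\to\infty,
\]
with the following properties for all $b\in\cC$: we have $L_\Delta(b)\le\ep$, the range of $[F,\pi(b)]$ lies in the domain of $\Delta$, and $\|\Delta[F,\pi(b)]\|\le\ep$.
\end{lem}

\begin{proof}
Let $a\in A$. The compact operators $[P_n,\pi(a)]$ are bounded and tend strongly to zero, so they tend weakly to zero in the Banach space of compact operators. The operators $(1-P_n)[F,\pi(a)]$ tend to zero in norm. By Mazur's theorem, convex combinations of any tail of $(P_n)$ make both expressions as small in norm as we wish, for finitely many elements $a$ at once. Using Definition~\ref{d:prec}, we can therefore choose $u_k\in\operatorname{conv}\{P_n\mid n\ge k\}$ such that
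\[
\|[u_k,\pi(b)]\|\le2^{-k}\ep,\qquad\|(1-u_k)[F,\pi(b)]\|\le2^{-k}\ep\qquad\text{for all } b\in\cC .
\]

On the range of $P_n-P_{n-1}$, the operator $1-u_k$ is a scalar in $[0,1]$. We may take this scalar to be $0$ when $k\ge n$, and to be $1$ for fixed $k$ and all large $n$. Let $\lambda_n$ be the sum of these scalars over $k\ge1$. Then $\lambda_n$ is finite and tends to infinity.

Put $\Delta_m=\sum_{k=1}^m(1-u_k)$. A vector $\xi$ lies in $\Dom(\Delta)$ exactly when $\|\Delta_m\xi\|$ is bounded, and in that case $\Delta_m\xi\to\Delta\xi$. The assertions now follow from the bounds $\|[\Delta_m,\pi(b)]\|\le\ep$ and $\|\Delta_m[F,\pi(b)]\|\le\ep$.
\end{proof}

We first deal with the $K$-homology class.

\begin{prop}\label{p:phase}
For every class in $K^0(A)$ or $K^1(A)$ there is an admissible pair $(\pi,D_0)$ of the same parity, acting on a separable Hilbert space, such that $D_0$ has compact resolvent and $D_0(1+D_0^2)^{-1/2}$ represents the class.
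\end{prop}

\begin{proof}
Represent the class by a Fredholm module $(H,\pi,F)$ with $H$ separable, $\pi$ unital, $F=F^*$ and $F^2-1$ compact. Replacing $F$ by the compact perturbation $\operatorname{sign}(F)$, we may assume that $F^3=F$. The kernel of $F$ is finite dimensional.

The operator $F$, together with the grading in the even case, generates a finite dimensional $*$-algebra. We can thus choose the projections $P_n$ to commute with this algebra, with $\ker(F)\subseteq P_1H$. Take $\Delta$ from Lemma~\ref{l:mod} with $\ep=1/2$, and put $D_0=\Delta F$ on $\Dom(\Delta)$. This operator is selfadjoint, has compact resolvent, and is odd in the even case. Its bounded transform differs from $F$ by a compact operator. For $b\in\cC$ we have
\[
[D_0,\pi(b)]=\Delta[F,\pi(b)]+[\Delta,\pi(b)]F ,
\]
so that $L_{D_0}(b)\le1$.
\end{proof}

Next we deal with the seminorm. In the commutative construction of \cite{ChIv}, a compact resolvent is obtained by adding large terms that commute with the algebra. Lemma~\ref{l:mod} supplies a substitute for these terms.

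\begin{prop}\label{p:pos}
There is a pair $(\pi,E)$, with $\pi$ faithful and acting on a separable Hilbert space, such that $E\ge1$, the resolvent of $E$ is compact, and $L_E=L^{\cC}$ on every $M_n(A)$.
\end{prop}

\begin{proof}
The restriction of an admissible bounded pair to a subspace invariant under $\pi(A)$ and $T$ is again admissible. So separable Hilbert spaces suffice in the definition of $L^{\cC}$. In each of the separable spaces $M_n(A)$, the set $\{L^{\cC}>1\}$ is covered by countably many of the open sets $\{L_T>1\}$. We thus find admissible bounded pairs $(\pi_j,T_j)$, $j\ge1$, on separable Hilbert spaces with $L^{\cC}=\sup_jL_{T_j}$. We include a faithful representation with $T=0$ in this list, and we repeat each pair infinitely often.

Lemma~\ref{l:mod}, with $F=0$, gives positive operators $\Delta_j$ with compact resolvent such that $L_{\Delta_j}\le1/j$ on $\cC$. Put
\[
E_j^\pm=\Delta_j\pm(1-1/j)T_j+\|T_j\|+j,\qquad E=\bigoplus_j(E_j^+\oplus E_j^-),\qquad\pi=\bigoplus_j(\pi_j\oplus\pi_j).
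\]
Each $E_j^\pm$ has compact resolvent and satisfies $E_j^\pm\ge j$. Hence $E\ge1$ has compact resolvent. Each pair $(\pi_j,E_j^\pm)$ is admissible, so $L_E\le L^{\cC}$.

On the other hand, $E_j^+-E_j^-=2(1-1/j)T_j$ on $\Dom(\Delta_j)$. This gives $(1-1/j)L_{T_j}(a)\le L_E(a)$ for every matrix $a$. Since each pair occurs infinitely often, we conclude that $L^{\cC}\le L_E$.
\end{proof}

\begin{Theorem}\label{t:real}
Suppose that $A$ is separable, that $\cC$ is precompact modulo scalars, and that $L^{\cC}$ is finite on a dense subspace of $A$. Then every class in $K^0(A)$ or $K^1(A)$ is represented by a spectral triple with $L_D=L^{\cC}$ on every $M_n(A)$.
\end{Theorem}

\begin{proof}
Take $D_0$ and $E$ from Propositions~\ref{p:phase} and~\ref{p:pos}, and put $D=D_0\oplus E\oplus(-E)$. In the even case we grade the last two summands by the flip. Then $E\oplus(-E)$ is spectrally decomposable in the sense of \cite[Definition~4.1]{Kaa20}. Its bounded transform is a compact perturbation of $1\oplus(-1)$, which commutes with $A$, so its class is zero in either parity. Thus $D$ has the prescribed class. Since $D_0$ is admissible, we have $L_D=\max\{L_{D_0},L_E\}=L^{\cC}$.
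\end{proof}

\section{Characterization of commutator seminorms}

The preceding sections combine to answer Rieffel's question.

\begin{Theorem}\label{t:main}
Let $L$ be a closed Lip-norm on a unital $C^*$-algebra $A$. The following conditions are equivalent:
\begin{enumerate}
\item[1)] $L=L_D$ on $A$ for some pair $(\pi,D)$;
\item[2)] $\Dom(L)$ is a $*$-subalgebra, and $L$ is the first level of a Leibniz matrix seminorm on it;
\item[3)] for all $n$, all $a_1,\dots,a_n\in\Dom(L)$, all $\Lambda\in M_n$ such that $h=\Lambda+\operatorname{diag}(a_1,\dots,a_n)$ is invertible in $M_n(A)$, and all $v,w\in\cc^n$, we have
\[
L(w^*h^{-1}v)\le\|w^*h^{-1}\|\,\|h^{-1}v\|\,\max_kL(a_k);
\]
\item[4)] every class in $K^0(A)$ and in $K^1(A)$ is represented by a spectral triple with $L_D=L$ on $A$.
\end{enumerate}
\end{Theorem}

\begin{proof}
It is clear that 4) implies 1), and 1) implies 2) by Lemma~\ref{l:easy}. Corollary~\ref{c:res} shows that 2) implies 3), because $L(h)=\max_kL(a_k)$.

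Assume 3) and put $\cC=\{\widehat b\mid b\in A,\ L(b)\le1\}$. By Definition~\ref{d:lip}, the algebra $A$ is separable and $\cC$ is precompact modulo scalars. In view of Theorem~\ref{t:real}, it suffices to prove that $L^{\cC}=L$ on $A$. The inequality $L^{\cC}\le L$ holds because $L^{\cC}(b)=L^{\cC}(\widehat b)$.

Suppose that $L^{\cC}(a)\le1$. By Theorem~\ref{t:bip}, the matrix $\widehat a$ is a limit of $\cC$-resolvents. Looking at the upper right entries, we see that $a$ is a limit of elements
\[
\lambda+w^*h^{-1}v,\qquad\lambda\in\cc,\quad v,w\in\cc^n,\quad\|h^{-1}v\|\le1,\quad\|h^{-1}w\|\le1,
\]
where $h=h^*$ is as in Definition~\ref{d:adm}. Exchanging the two columns of $\widehat b$ gives $b\oplus b^*$. There is thus a permutation matrix $\Sigma$ such that $h\Sigma$ is a scalar matrix plus $\operatorname{diag}(a_1,\dots,a_n)$, with $L(a_k)\le1$ for all $k$. Since $w^*h^{-1}v=(\Sigma^*w)^*(h\Sigma)^{-1}v$, condition 3) yields
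\[
L(\lambda+w^*h^{-1}v)\le\|w^*h^{-1}\|\,\|\Sigma^*h^{-1}v\|\le1 .
\]
By lower semicontinuity, $L(a)\le1$. Hence $L\le L^{\cC}$.
\end{proof}

In \cite{Rie99} the seminorm is given on a $*$-algebra that need not be complete for it. The answer is then the same.

\begin{cor}\label{c:dense}
A finite seminorm $L$ on $\sA$ is the restriction of $L_D$ for some pair $(\pi,D)$ if and only if it is lower semicontinuous on $\sA$ and is the first level of a Leibniz matrix seminorm on $\sA$. If, in addition, its unit ball is totally bounded modulo scalars, then the pair can be chosen to be a spectral triple in any given $K$-homology class.
\end{cor}

\begin{proof}
Necessity follows from Lemma~\ref{l:easy}. Conversely, for $a\in M_n(A)$ let $\overline L(a)$ be the infimum of $\liminf_kL(a_k)$ over all sequences in $M_n(\sA)$ converging to $a$. This defines lower semicontinuous seminorms, and both \eqref{eq:entries} and the conditions of Definition~\ref{d:leib} pass to the limit. So $\overline L$ is a closed Leibniz matrix seminorm on the $*$-algebra where its first level is finite. That first level agrees with $L$ on $\sA$ by lower semicontinuity, and its unit ball is the closure of the unit ball of $L$. Apply Corollary~\ref{c:matrix} and Theorem~\ref{t:main} to $\overline L$.
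\end{proof}

\begin{rem}
Two variants follow from the same results.

Suppose first that a closed Lip-norm is given only on the selfadjoint part of $A$, and let $\cC$ be its unit ball. By Lemma~\ref{l:bddres} and Theorems~\ref{t:bip} and~\ref{t:real}, it comes from a spectral triple if and only if
\[
L(v^*h^{-1}v)\le\|v^*h^{-2}v\|\max_kL(a_k)
\]
for all $v\in\cc^n$ and all invertible $h=\Lambda+\operatorname{diag}(a_1,\dots,a_n)$ with $\Lambda$ and $a_k\in\Dom(L)$ selfadjoint. Again the class can be prescribed.

Suppose next that $A$ is separable and that $L$ is a closed Leibniz matrix seminorm whose set of selfadjoint matrices with $L\le1$ is precompact modulo scalars. By Corollary~\ref{c:matrix} and Theorem~\ref{t:real}, every class is represented by a spectral triple that realizes all levels of $L$ at once.
\end{rem}

\begin{exa}
Let $(Z,d)$ be a compact metric space. The formula $\sup_{x\ne y}\|f(x)-f(y)\|/d(x,y)$ defines a Leibniz matrix seminorm on the Lipschitz functions. Hence every class in the $K$-homology of $C(Z)$ is represented by a spectral triple whose Lipschitz algebra is exactly $\operatorname{Lip}(Z)$ and which recovers $d$ exactly. This extends the recovery of the metric in \cite{ChIv} to arbitrary classes.

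Similarly, let $\alpha$ be a strongly continuous ergodic action of a compact group on $A$, and let $\ell$ be a continuous length function. The Lip-norm $\sup_{g\ne e}\|\alpha_g(a)-a\|/\ell(g)$ of \cite{Rie98} satisfies condition 2). It is therefore realized exactly by a spectral triple in every $K$-homology class of $A$.
\end{exa}

Our last example shows that the matrix levels cannot be omitted from condition 2), and that the case $n=1$ of condition 3) is not sufficient.

\begin{exa}\label{e:non}
Let $p_1,\dots,p_n\in A$ be mutually orthogonal projections with sum $p$. For a bounded pair we have, suppressing $\pi$,
\[
L_T(p)^2=\|(1-p)Tp\|^2\le\sum_k\|(1-p)Tp_k\|^2\le\sum_kL_T(p_k)^2 .
\]
By Lemma~\ref{l:easy}, the inequality $L_D(p)^2\le\sum_kL_D(p_k)^2$ holds for every pair.

Now let $Z$ be the one-point compactification of a disjoint union of sets $Z_n$ with $|Z_n|=n$. Define a seminorm on $C(Z)$ by
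\[
L(f)=\sum_{n\ge1}n\sum_{z\in Z_n}|f(z)-f(\infty)| .
\]
Every summand is continuous and satisfies both the Leibniz inequality and the inequality $L(f^{-1})\le\|f^{-1}\|^2L(f)$. So $L$ is lower semicontinuous and strongly Leibniz. It is a closed Lip-norm, since it is finite on functions of finite support and since $L(f)\le1$ forces $|f-f(\infty)|\le1/n$ on $Z_n$. Thus $L$ is a $C^*$-metric in the sense of \cite[Definition~4.1]{Rie10}.

The characteristic function of a point of $Z_n$ has seminorm $n$, while that of $Z_n$ has seminorm $n^2$. If $C^{-1}L\le L_D\le CL$ for some pair and some constant $C$, the inequality above gives $n^2\le C^2n^{3/2}$ for all $n$. This is impossible, so $L$ is not equivalent to any commutator seminorm.
\end{exa}

\end{document}
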